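# Hermitian Sums of Squares and Rank One Generated Cones

Claude

*Autonomous unpublished manuscript*

**Abstract:** Call a closed subset $X$ of complex projective space *exact* if every Hermitian form that is nonnegative on $X$ agrees there with a sum of Hermitian squares. Exact sets correspond to the linear sections of the complex positive semidefinite cone whose extreme rays all have rank one. We classify them, with no irreducibility hypothesis. The main step is a structure theorem: the components of an exact set are exact and form a tree, and there are just two ways to assemble them. One is gluing along a complex linear space. The other attaches a real variety of minimal degree along a real linear space.

---

Let $V$ be a complex vector space of dimension $n$. We regard $\mathbb P(V)$ as a real algebraic variety, so irreducibility and dimension of its subsets are meant in the real sense. A subset $X$ and its cone in $V$ are denoted by the same letter, and $\langle X\rangle$ is the complex span. A nonempty closed set $X$ is *exact* if every Hermitian form nonnegative on $X$ agrees on $X$ with some $\sum|\ell_i|^2$, where $\ell_i\in V^*$.

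Write $L(X)$ for the real span of the tensors $xx^*$ with $x\in X$, and $K(X)$ for the convex cone they generate. For a space $L$ of Hermitian tensors, $L_+$ is its positive semidefinite part. The cone $L_+$ is *rank one generated* if its extreme rays have rank one. By duality, these cones are the $K(X)$ with $X$ exact. They describe the homogeneous Hermitian equality constraints whose semidefinite relaxation loses nothing, whatever the objective.

Classical instances are given by two Hermitian equations (see Huang-Zhang [2007]), the Kalman-Yakubovich-Popov lemma (see Rantzer [1996]), and chordal sparsity patterns (Agler-Helton-McCullough-Rodman [1988]). Hildebrand [2016] studied rank one generated cones systematically, mainly for real matrices but also for complex ones, and raised the problem of classifying them. The real case was settled by Blekherman-Smith-Velasco [2016] for irreducible varieties and by Blekherman-Sinn-Velasco [2017] in general. Combined with the description of 2-regular algebraic sets by Eisenbud-Green-Hulek-Popescu [2006], their result reads:

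**Theorem 0.1** *Let $Y$ be a reduced real projective scheme with Zariski dense real points. Every quadratic form nonnegative on $Y(\mathbb R)$ is a sum of squares on $Y$ if and only if the components of $Y$ have minimal degree in their spans and can be ordered so that each meets the union of its predecessors in the intersection of the two spans.*

In this paper we settle the complex case. Of Theorem 0.1 we use only the "if" part for irreducible $Y$.

For a real subspace $U\subset V$ and a subset $Y$ of the real projective space $\mathbb P_{\mathbb R}(U)$, let $[Y]$ be the image of $Y$ in $\mathbb P(V)$. The image $[U]$ of the whole space is a *linear set*. Put $U^c=U\cap iU$, so that $U\cong\mathbb R^a\oplus U^c$, and write $a=a(U)$. Then $[U]$ is a complex projective subspace precisely when $a\le1$. We call $[\mathbb R^2]$ a *circle*.

By a *real variety of minimal degree* we mean the real locus, assumed Zariski dense, of an irreducible nondegenerate variety over $\mathbb R$ whose degree is its codimension plus one.

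A *basic set* is an irreducible component of one of the following sets, placed in $\mathbb P(V)$ by a linear embedding.

1. The zero set of at most two Hermitian forms.
2. A set $[Y]$, where $Y\subset\mathbb P_{\mathbb R}(U)$ is a real variety of minimal degree, and every quadratic form vanishing on $Y$ restricts on $U^c$ to a form invariant under multiplication by $i$.
3. A scroll $\Theta$ over a circle. Here $\alpha_0,\dots,\alpha_m\geq0$ have sum $\delta\ge1$, and $\Theta$ consists of the points $(z_i\,t_0^{\alpha_i-j}t_1^j)_{0\le i\le m,\ 0\le j\le\alpha_i}$ with $z\in\mathbb C^{m+1}$ and $t\in\mathbb R^2$.
4. For $\delta\ge2$, the subset $\sum h_{ij}(t)z_i\bar z_j=0$ of $\Theta$, where $h$ is a Hermitian matrix of binary forms of degrees $\alpha_i+\alpha_j-\delta+1$.
5. The set of $x$ for which $u(x)$ and $\overline{v(x)}$ are linearly dependent, where $u,v$ are linear maps to $\mathbb C^j$.
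6. A cone, with possibly empty complex vertex, over one of two subsets of $\mathbb{CP}^5$: the Segre product $\mathbb{CP}^1\times\mathbb{RP}^2$, or the Riemann sphere embedded by $(z^i\bar z^j)_{0\le i\le2,\ 0\le j\le1}$.

The list has overlaps. We combine sets by two operations.

- **(I)** Form $A\cup B$, provided that $A\cap B=\mathbb P(\langle A\rangle\cap\langle B\rangle)$. The intersection may be empty.
- **(II)** Form $A\cup[Y]$, where $Y\subset\mathbb P_{\mathbb R}(U)$ is a real variety of minimal degree, provided that some real subspace $U_0$ with $U^c\subset U_0\subset U$ satisfies
$$\mathbb P_{\mathbb R}(U_0)\subset Y,\qquad [U_0]\subset A,\qquad \langle A\rangle\cap\mathbb CU=\mathbb CU_0 .$$

**Theorem 0.2** *For a nonempty closed set $X\subset\mathbb P(V)$ the following are equivalent:*

*(a) $X$ is exact.*

*(b) $L(X)_+=K(X)$.*

*(c) $X$ is obtained from basic sets by finitely many operations (I) and (II).*

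Operation (I) corresponds to Hildebrand's direct sums and intertwinings. The substance of the theorem is that (a) implies (c). The next example shows why the reducible case cannot be modeled on Theorem 0.1.

**Example 0.3** Let $\ell_1,\ell_2\subset\mathbb{CP}^3$ be the complexifications of two skew real lines. By (II), $\mathbb{RP}^3\cup\ell_1$ is exact, although one component lies in the span of the other. In $\mathbb{RP}^3\cup\ell_1\cup\ell_2$ any two components have an exact union, and the union of the spans is exact. Nevertheless this set is not exact, by Proposition 4.1.

In the other direction, attach two copies of $\mathbb{RP}^2$ to a complex line along different circles, using (II). The result is exact. The union of the two real planes alone is not, since it meets the line in two circles.

**Corollary 0.4** *If $X$ is exact, then each irreducible component of $X$ is exact, and so is the union of the complex spans of the components.*

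*Proof.* Apply Corollary 3.2 repeatedly. It gives the first statement, and it shows that the union of the spans is built from projective spaces by (I). ∎

Section 1 proves $(c)\Rightarrow(b)\Leftrightarrow(a)$, granting that components of exact sets are exact. Section 2 studies projection from a point. Section 3 constructs the tree of components, and Section 4 shows that it can be dismantled by (I) and (II). Section 5 treats irreducible sets and completes the proof.

Lemma 2.1 and the base point argument in Proposition 1.2 are Hermitian versions of arguments of Blekherman-Sinn-Velasco [2017]. Induction by projection from a general point of one component is used there and in Eisenbud-Green-Hulek-Popescu [2006], where trees of components also appear. For standard real algebraic geometry we refer to Bochnak-Coste-Roy [1998].

## 1 Exact sets

A positive semidefinite form that vanishes on $X$ vanishes on $\langle X\rangle$. Hence the restrictions to $X$ of positive semidefinite forms make up a closed cone, whose dual is $L(X)_+$. The dual of the cone of nonnegative forms is the closed cone $K(X)$. This proves $(a)\Leftrightarrow(b)$.

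Let $H(W)$ be the space of Hermitian tensors on $W$. Let $I(X)$ be the space of Hermitian forms on $\langle X\rangle$ that vanish on $X$.

**Lemma 1.1**

*(a) Let $L\subset H(V)$ be a subspace and $X=\{x: xx^*\in L\}$. If $P$ is extreme in $L_+$ and has range $W$, then $L\cap H(W)=\mathbb RP$. If every such range contains a point of $X$, then $X$ is exact.*

*(b) An exact set $X$ is the zero set of $I(X)$ in its span. An element of $L(X)_+$ of rank $r$ is a sum of $r$ tensors $xx^*$ with $x\in X$. Nonempty preimages of $X$ under linear maps, in particular cones and linear sections, are exact.*

*Proof.* For $Q\in L\cap H(W)$ and small $\varepsilon$ we have $P\pm\varepsilon Q\in L_+$, which gives (a).

A rank one element of $K(X)$ comes from a point of $X$, and the range of any nonzero element contains a point $x$ of $X$. Subtracting the largest possible multiple of $xx^*$ lowers the rank. Finally, let $\varphi$ be linear and $0\ne P\in L(\varphi^{-1}X)_+$. Either the range of $P$ meets $\ker\varphi$, or it maps isomorphically onto the range of $\varphi P\varphi^*\in K(X)$. In both cases it contains a point of $\varphi^{-1}X$. ∎

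We record some facts about linear sets. Let $\mathcal R(U)$ be the space of complex linear forms on $\mathbb CU$ that are real on $U$. It has real dimension $a(U)$, and
$$I([U])=\operatorname{span}\{\operatorname{Im}(\ell\bar m):\ell,m\in\mathcal R(U)\}\cong\Lambda^2\mathcal R(U).$$
The set $[U]$ is algebraic and irreducible, and its proper algebraic subsets are nowhere dense in it. For $a(U)\ge1$ its codimension in its span is $a(U)-1$.

Conversely, suppose that $X$ spans $V$ and that a nonzero real space $\mathcal R$ of linear forms *has real ratios* on $X$, meaning that $\operatorname{Im}(\ell\bar m)\in I(X)$ for $\ell,m\in\mathcal R$. Then $\mathcal R\cap i\mathcal R=0$, so $\mathcal R=\mathcal R(U)$ for some $U$, and $X\subset[U]$.

**Proposition 1.2** *The sets (1)–(6) are exact when nonempty. In particular, linear sets are exact.*

*Proof.* (1) By Lemma 1.1, an extreme ray of rank $r$ has $r^2-2\le1$.

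(2) By Theorem 0.1, a Hermitian form nonnegative on $[Y]$ agrees on $Y$ with a positive semidefinite quadratic form $G$ on $U$. By hypothesis $G|_{U^c}$ is Hermitian. Choose a real complement $U_1$ to $U^c$ that is $G$-orthogonal to it. On $\mathbb CU=U^c\oplus\mathbb CU_1$, the orthogonal sum of $G|_{U^c}$ and the Hermitian extension of $G|_{U_1}$ is positive semidefinite and extends $G$.

(3) We follow Rantzer [1996]. Under the two rows of the scroll matrix, $\Theta$ is the preimage of the set of $(u,v)\in\mathbb C^\delta\oplus\mathbb C^\delta$ with $u,v$ dependent over $\mathbb R$, that is, with $uv^*$ Hermitian. Let $P=CC^*$, with $C=\binom{\alpha}{\beta}$ injective and $\alpha\beta^*$ Hermitian. Then $\alpha+i\beta=(\alpha-i\beta)Q$ with $Q$ unitary. If $x$ is an eigenvector of $Q$, then $Cx$ is a point of this set in the range of $P$.

(4) Let $E_t\subset\Theta$ be the fiber over $t\in\mathbb{RP}^1$, a subspace of codimension $\delta$. For each real binary form $f$ of degree $\delta-1$, the function $fh$ is the restriction to $\Theta$ of a Hermitian form. Let $L\subset L(\Theta)$ be defined by these at most $\delta$ conditions, and let $P\in L_+$ be extreme, with range $W$ of dimension $r$.

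Suppose $r\le\delta$. By (3), $P=\sum P_t$ with $P_t\in H(E_t)_+$ and at most $\delta$ values of $t$. Interpolation shows that each $P_t$ lies in $L$. So $P$ is supported on one fiber, and (1) applies.

Suppose $r>\delta$. Then $W$ meets every $E_t$. It misses the vertex of $\Theta$, which lies in our set. Thus $\Theta\cap\mathbb P(W)$ is infinite, and by (3) it spans $W$. Hence $\dim L(\Theta)\cap H(W)\ge r+1\ge\delta+2$, contradicting Lemma 1.1(a).

(5) It suffices to treat the set of $(u,v)$ with $uv^*$ symmetric. Write $P=CC^*$ as in (3), now with $\alpha\beta^*$ symmetric. The rows of $(\alpha,\bar\beta)$ are isotropic for the standard symplectic form on $\mathbb C^{2r}$, so they lie in a Lagrangian subspace. This subspace is a limit of row spaces of matrices $(1,N)$ with $N$ symmetric. For such $N$, Takagi's factorization gives a unit vector $x$ with $N\bar x\in\mathbb Cx$. In the limit we obtain a unit vector $x$ and $(s,t)\neq0$ with $s\alpha x+t\overline{\beta x}=0$, as required.

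(6) An element of $L(\mathbb{CP}^1\times\mathbb{RP}^2)_+$ equals its partial transpose in the second factor. A positive semidefinite tensor on $\mathbb C^2\otimes\mathbb C^3$ with positive semidefinite partial transpose is a sum of tensors $uu^*\otimes vv^*$ (Woronowicz [1976]). Averaging with the partial transpose replaces $vv^*$ by its real part, which settles this case.

The sphere is the example of Hildebrand [2021]; here is a short proof. View it as the Zariski dense set $\{(z,\bar z)\}$ in $\mathbb P^1\times\mathbb P^1$. Then $V^*=H^0(\mathcal O(2,1))$, its conjugate is $H^0(\mathcal O(1,2))$, and $L(X)\otimes\mathbb C=H^0(\mathcal O(3,3))^*$. Let $P$ be extreme, with range $W$. If $W^\perp$ and its conjugate have a common zero, Lemma 1.1(a) makes $P$ a multiple of evaluation there. As $P$ is Hermitian, that point is on the sphere.

Otherwise $W^\perp$ has finite base locus, since a base curve would meet its conjugate. So there are two elements of $W^\perp$ and one of its conjugate with no common zero. Their Koszul complex is
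$$0\to\mathcal O(-2,-1)\to\mathcal O(-1,1)\oplus\mathcal O^2\to\mathcal O(1,2)^2\oplus\mathcal O(2,1)\to\mathcal O(3,3)\to0 .$$
The first two terms have no higher cohomology, so the last map is onto on global sections. This forces $P=0$. ∎

**Proposition 1.3** *Operations (I) and (II) preserve exactness.*

*Proof.* Assume that the union spans $V$. It suffices to decompose a positive definite $P=P_A+P_B$, with $P_A\in L(A)$ and $P_B\in L(B)$, where $B=[Y]$ in (II). Put $W=\langle A\rangle\cap\langle B\rangle$. The image of $P_B$ on $\langle B\rangle/W=V/\langle A\rangle$ is positive definite.

In (I), move the Schur complement of $P_B$, which lies in $H(W)\subset L(A)\cap L(B)$, from $P_B$ to $P_A$. Now $P_B$ is positive semidefinite with range complementary to $\langle A\rangle$. Hence $P_A$ is positive semidefinite too, and both decompose.

In (II), lift $P_B$ to a real combination of tensors $y\otimes y$ with $y\in Y$. Since $(U/U_0)\otimes\mathbb C=\langle B\rangle/W$, we may do the same with its real Schur complement in $\operatorname{Sym}^2U_0$, and then apply Theorem 0.1. ∎

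## 2 Projections of exact sets

In this section $X$ is exact and spans $V$. For $x\in X$, let $\pi$ be the projection from $x$, and let $X_x$ be the Euclidean closure of $\pi(X\setminus x)$. Then $I(X_x)$ consists of the forms in $I(X)$ that have $x$ in their kernel.

**Lemma 2.1** *$X_x$ is exact or empty.*

*Proof.* Lift a positive definite element of $L(X_x)$ to $P\in L(X)$. For large $t$ the tensor $P+txx^*$ is positive definite, so it lies in $K(X)$. Project it, and pass to limits for semidefinite elements. ∎

**Lemma 2.2** *Suppose that near $x$ the set $X$ is a manifold of codimension $c$, with tangent space $T\subset V/\mathbb Cx$. Then $[T]\subset X_x$, the differentials at $x$ of the forms in $I(X)$ cut out $T$, and $\dim I(X)=\dim I(X_x)+c$.*

*Proof.* Tangent directions are limits of secant directions, so $[T]\subset X_x$.

Write vectors as $zx+w$, with $w$ in a complement to $\mathbb Cx$. Let $\ell$ be linear with $\operatorname{Re}\ell=0$ on $T$. By Taylor's formula and compactness, $\operatorname{Re}(\bar z\ell(w))+C|w|^2$ is nonnegative on $X$ for large $C$. It therefore agrees on $X$ with a positive semidefinite form, which must have $x$ in its kernel. The difference lies in $I(X)$ and has differential $\operatorname{Re}\ell$. The last two statements follow. ∎

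Until we know more about the components, we work with a substitute. Suppose that $X$ coincides with an irreducible algebraic set $Z$ near some nonsingular point of $Z$. We call the Euclidean closure of the nonsingular locus of $Z$ a *piece* of $X$. A semialgebraic stratification shows that $X$ is the union of finitely many pieces.

A point of the piece is *private* if it is nonsingular on $Z$, has a neighborhood in which $X=Z$, and lies on no other piece. Any other piece meeting such a neighborhood has Zariski closure properly contained in $Z$. So the private points form an open set that is Zariski dense in $Z$.

By Lemma 1.1, a complex line meets $X$ in at most two points, in a circle, or in the whole line. We call a piece *round* if the line through any two of its points meets $X$ in an infinite set.

**Lemma 2.3** *Let $x$ be a private point of a piece $X_1$, and let $X_1'$ be the closure of $\pi(X_1\setminus x)$.*

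*(a) Every circle in $X$ through $x$ lies in $X_1$. The map $\pi$ is a homeomorphism from $X\setminus X_1$ onto $X_x\setminus X_1'$, and it is birational on every other piece.*

*(b) If $X_1$ is not round and $x$ is general, then $\pi$ is birational on $X_1$, and $X_1'$ is a piece of $X_x$.*

*Proof.* Let $Z_1$ be the Zariski closure of $X_1$. A circle in $X$ through $x$ has an arc in $Z_1$, so it lies in $Z_1$. All but finitely many of its points are nonsingular on $Z_1$, so it lies in $X_1$.

For fixed $w$, the equations of $X$ read
$$2\operatorname{Re}\bigl(zF(x,w)\bigr)+F(w)=0,\qquad F\in I(X).$$
They form a real linear system in $z$. Let $y=zx+w\in X$. If the system has rank less than 2 at $w$, then $X$ contains a circle through $x$ and $y$, so $y\in X_1$.

If it has rank 2, then near $w$ there is at most one solution, and Cramer's rule gives it. In that case the full preimage in $X\setminus x$ of a small neighborhood of $\pi(y)$ in $X_x$ is a neighborhood of $y$, on which $\pi$ has a regular inverse. This proves (a).

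Rank less than 2 is a Zariski closed condition on $(x,y)$. So in (b) the rank is 2 at a general private $y\in X_1$. A birational map identifies dense subsets of the nonsingular loci, and (b) follows. ∎

A *Hermitian quadric* is the zero set of an indefinite Hermitian form. It is irreducible, and its nonsingular points are dense.

**Lemma 2.4** *A round piece is a linear set, or a Hermitian quadric in its span.*

*Proof.* Let $c$ be the codimension of the piece $X_1$ in its span. The case $c=0$ is clear, and $c=1$ follows from Lemma 2.2.

Let $c\ge2$. For a private point $x$, let $\hat T_x$ be the real tangent space at $x$ to the cone $X_1$. Every other point of $X_1$ lies on a circle in $X_1$ through $x$, so $X_1\subset[\hat T_x]$. Thus $\mathcal R_x=\mathcal R(\hat T_x)$ has dimension $c$ and has real ratios on $X_1$. Its members vanish at $x$, because $\mathbb Cx\subset\hat T_x$.

Choose a private point $y$ at which $\mathcal R_x$ does not vanish, and scale $y$ so that $\mathcal R_x$ is real there. Choose $\ell,m\in\mathcal R_x$ with $\ell\ne0$, $\ell(y)=0$ and $m(y)=1$. Differentiating $\operatorname{Im}(\ell\bar m)=0$ at $y$ gives $\ell\in\mathcal R_y$. Hence $\mathcal R_x+\mathcal R_y$ has real ratios on $X_1$, and its dimension is at least $c+1$. So $X_1$ lies in a linear set of codimension at least $c$, and must equal it. ∎

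**Lemma 2.5** *Distinct pieces have distinct spans.*

*Proof.* Take a counterexample $X_1,X_2$ with $n$ minimal. Passing to a linear section shows that both pieces span $V$. If one were not round, projection from a general private point of it would give a smaller counterexample, by Lemma 2.3.

Neither piece is $\mathbb P(V)$. Neither is a Hermitian quadric, since a set properly containing one satisfies no Hermitian equation. Thus $X_j=[U_j]$ with $a(U_j)\ge2$. Put $\lambda_j=\dim_{\mathbb C}U_j^c$.

Let $y=u+iv$, with $u,v\in U_1$, be a private point of $X_2$. As $y\notin[U_1]$, the space $E=U_1^c+\mathbb Cu+\mathbb Cv$ has dimension $\lambda_1+2$. For $w\in E$, the tensor $ww^*$ is a real multiple of $yy^*$ modulo $L([U_1])$. Hence $\mathbb P(E)\subset X$, and $\mathbb P(E)\subset[U_2]$ because $y$ is private.

A complex subspace of the cone $[U_2]$ has dimension at most $\lambda_2+1$. So $\lambda_2>\lambda_1$, and by symmetry $\lambda_1>\lambda_2$. ∎

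## 3 The tree of components

We count the empty set as linear.

**Theorem 3.1** *The pieces $X_1,\dots,X_r$ of an exact set $X$ are algebraic, so they are its irreducible components. There is a tree on $\{1,\dots,r\}$ such that:*

*(a) For each $y\in X$, the vertices $i$ with $y\in X_i$ form a subtree.*

*(b) For each edge $ij$, the set $X_i\cap X_j$ is linear.*

*Moreover:*

*(c) Given linear forms $f_i$ with $f_i=f_j$ on $X_i\cap X_j$ for all $i,j$, some linear form agrees with $f_i$ on $X_i$ for all $i$. The same holds for Hermitian forms.*

*Proof.* Assume that $X$ spans $V$ and that $r\ge2$, and use induction on $n$. Number the pieces so that $\langle X_1\rangle$ is maximal. By Lemma 2.5, a general private point $x\in X_1$ lies in no other $\langle X_j\rangle$. So for $j\ge2$ the projection $\pi$ maps $X_j$ by a linear isomorphism onto a piece $X_j'$ of $X_x$.

If $X_1$ is not round, then $X_1'$ is a piece. If $X_1$ is round, then $X_1'$ is linear by Lemma 2.4. As the $X'_j$ are algebraic by induction, $X_1'$ is then a piece or lies in a single $X_j'$. In either case $X_x$ has no further pieces and $X_1'$ is algebraic. Choose a piece $X_o'$ containing $X_1'$, with $o=1$ if $X_1'$ is a piece.

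The pieces $X_j$ with $j\ge2$ are algebraic, being isomorphic to the $X_j'$. A point other than $x$ in the Zariski closure of $X_1$ projects into $X_1'$, so it lies in $X_1$ by Lemma 2.3(a). Thus $X_1$ is algebraic too. The same lemma gives
$$\pi(X_j\cap X_1)=X_j'\cap X_1'\qquad(j\ge2).\tag{3.1}$$

To prove (c), subtract an extension of $f_1$ from all the forms, so that $f_1=0$. Transport $f_j$ to $X'_j$; it vanishes on $X_j'\cap X_1'$. The transported forms agree on overlaps, since $\pi$ identifies no points outside $X_1$. If $X_1'$ is a piece, give it the zero form. Now apply induction and pull back.

Root the tree of $X_x$ at $o$. Call an edge $ij$ *inner* if $X_i'\cap X_j'\subset X_1'$. Keep all other edges. Replace each inner edge, with endpoint $j$ farther from $o$, by the edge $1j$. If $o\ne1$, add the edge $1o$. The result is a tree on $\{1,\dots,r\}$.

For a retained edge $ij$, the points outside $X_1'$ are dense in the linear set $X_i'\cap X_j'$. The inverses of $\pi|_{X_i}$ and $\pi|_{X_j}$ agree at those points, hence on all of $X_i'\cap X_j'$. So $X_i\cap X_j$ is linearly isomorphic to $X_i'\cap X_j'$.

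For an inner edge $ij$, with $j$ farther from $o$, property (a) for $X_x$ gives
$$X_j'\cap X_1'\subset X_j'\cap X_o'\subset X_j'\cap X_i'\subset X_j'\cap X_1'.$$
Thus $X_j\cap X_1$ is linear by (3.1). If $o\ne1$, then $X_o\cap X_1\cong X_1'$ is linear as well. This proves (b).

If $y\notin X_1$, the subtree belonging to $\pi(y)$ has no inner edges, and it is also the set of vertices belonging to $y$. If $y\in X_1\cap X_j$ with $j\geq2$, then $\pi(y)$ lies on every piece along the old path from $j$ to $o$. Follow this path to the first inner edge, or to $o$. Up to that point $y$ lies on each piece, by what we proved about retained edges. From there the new tree leads directly to $1$. This proves (a). ∎

Deleting an edge $ij$ divides the components into two groups. We call their unions $A$ and $B$ the *sides* of the edge. By (a) and (b), $A\cap B=X_i\cap X_j=[U_0]$ for some $U_0$.

**Corollary 3.2** *We have $\langle A\rangle\cap\langle B\rangle=\mathbb CU_0$ and $L(A)\cap L(B)=L([U_0])$. Both sides are exact, and hence so is every component of $X$.*

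*Proof.* By (c), a linear or Hermitian form on $A$ that vanishes on $[U_0]$ can be glued to the zero form on $B$. The two equalities follow by duality.

If $P\in L(A)_+$, write $P=Q_A+Q_B$ with $Q_A\in K(A)$ and $Q_B\in K(B)$. Then $Q_B\in L([U_0])_+=K([U_0])\subset K(A)$. ∎

Together with Section 1, this completes the proof of $(c)\Rightarrow(a)$ in Theorem 0.2.

## 4 Gluing along real linear spaces

An edge with $a(U_0)\le1$ exhibits $X$ as the result of operation (I). We now deal with the other edges.

Let $A\supset[U_0]$, with $a(U_0)\ge2$, and put $W=\mathbb CU_0$. A *retraction* of $A$ is a linear projection $\rho:\langle A\rangle\to W$ whose kernel is spanned by points of $A$. We call $A$ *flat over $U_0$* if every retraction maps the cone $A$ into the cone $[U_0]$. A retraction of a subset of $A$ containing $[U_0]$ extends to a retraction of $A$, so flatness passes to such subsets.

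**Proposition 4.1** *If an edge has $a(U_0)\ge2$, then one of its sides is flat over $U_0$.*

*Proof.* Suppose that neither side is flat. By Corollary 3.2, retractions witnessing this combine to a projection $\rho:\langle X\rangle\to W$. Its kernel is spanned by points $x_i\in A$ and $x'_j\in B$.

Identify $W/U_0^c$ with $\mathbb C^a$, so that $L([U_0])$ consists of the tensors on $W$ with real image in $H(\mathbb C^a)$. By assumption there are $P_A\in L(A)$ and $P_B\in L(B)$ whose images $\alpha,\beta\in H(\mathbb C^a)$ are nonzero and purely imaginary. Their ranges are complexifications of real subspaces. Choose the real coordinates so that these ranges are not orthogonal.

Let $\varepsilon=\pm1$, and let $R$ be a real symmetric matrix with $R+\varepsilon\alpha+\beta\succ0$. For a suitable lift $\tilde R\in L([U_0])$ and large $t$, the tensor
$$\tilde R+\varepsilon P_A+P_B+t\sum x_ix_i^*+t\sum x'_j{x'_j}^*$$
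is positive definite. So it equals $Q_A+Q_B$, with $Q_A\in K(A)$ and $Q_B\in K(B)$. By Corollary 3.2,
$$Q_A-\varepsilon P_A-t\sum x_ix_i^*\in L([U_0]).$$
Projecting to $\mathbb C^a$ gives real matrices $R_1,R_2$ with
$$R=R_1+R_2,\qquad R_1+\varepsilon\alpha\succeq0,\qquad R_2+\beta\succeq0.$$

Complex conjugation gives $R_1\succeq\pm\alpha$ and $R_2\succeq\pm\beta$. Hence $\operatorname{tr}R\ge\|\alpha\|+\|\beta\|$, where $\|\cdot\|$ is the trace norm. Letting $R$ decrease to the real matrix $|\varepsilon\alpha+\beta|$, we find
$$\|\varepsilon\alpha+\beta\|=\|\alpha\|+\|\beta\|.$$

Thus a single Hermitian contraction attains the trace norms of both $\varepsilon\alpha$ and $\beta$. It acts as $+1$ on the positive eigenspaces of both, and as $-1$ on the negative eigenspaces of both. Using the two signs $\varepsilon$, we see that the ranges of $\alpha$ and $\beta$ are orthogonal, a contradiction. ∎

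If $X$ is irreducible and exact and $p$ is a general tuple of its points, we write $X_p$ for the iterated projection from $p$. It is again irreducible and exact, and $I(X_p)\subset I(X)$.

**Proposition 4.2** *If $X$ is reducible and every edge has $a(U_0)\geq2$, then some leaf of the tree is flat over the linear set of its edge.*

*Proof.* Walk along a path between two leaves, and suppose that the first leaf is not flat. We show that at each edge the side behind us is not flat. Proposition 4.1 then makes the last leaf flat.

Consider consecutive edges with linear sets $[U_1]$ and $[U_2]$, and the component $M$ between them. Let $A\subset A'$ be the sides behind these edges. Suppose that $A$ is not flat but $A'$ is. Then $M$ is flat over $U_2$. By Proposition 4.1 it is also flat over $U_1$.

Put $s_j=\dim\langle M\rangle/\mathbb CU_j$. A general $s_j$-tuple $p$ of points of $M$ defines a retraction $\rho$ of $M$ onto $\mathbb CU_j$, and flatness gives
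$$I(M_p)=\rho^*I([U_j]).$$

Choose a retraction $\rho_A$ of $A$ and $y\in A$ such that $w=\rho_A(y)$ is outside the cone $[U_1]$. Extend $\rho_A$ by the identity on $\langle M\rangle$. If $\rho$ retracts $M$ onto $\mathbb CU_2$, then $\rho\rho_A$ is a retraction of $A\cup M\subset A'$. So $\rho(w)$ lies in the cone $[U_2]$. Therefore $I(M_p)$ vanishes at $w$ for general $p$ of length $s_2$.

The same then holds for general $p$ of length $s_1$. This is clear if $s_1\ge s_2$. If $s_1<s_2$, identify $I(M_p)$ with $\Lambda^2\mathcal R(U_1)$. For a general tuple $q$ of length $s_2-s_1$, the subspace $I(M_{p,q})$ is the exterior square of the space of forms vanishing on the image of $q$. It is nonzero, because $a(U_2)\ge2$. A general 2-plane in $\mathcal R(U_1)$ therefore vanishes on such a tuple, and so these subspaces span $I(M_p)$.

But a retraction onto $\mathbb CU_1$ fixes $w$. We conclude that $w\in[U_1]$, a contradiction. ∎

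It remains to recognize a flat leaf. Let $X$ be irreducible and exact, and let it span $V$. Let $k$ be the least length of a general tuple $p$ for which $X_p$ is round, and let $c$ be the codimension of this $X_p$. By Lemmas 2.3 and 2.2, the map $X\dashrightarrow X_p$ is birational and
$$\dim I(X)=\dim I(X_p)+kc+k(k+1).\tag{4.1}$$

**Lemma 4.3** *Suppose that $X_p$ is linear and that $X\subset[U]$ with $a(U)=c+k+1$. Then $X=[Y]$ with $Y\subset\mathbb P_{\mathbb R}(U)$ as in (2).*

*Proof.* The map $\mathbb P_{\mathbb R}(U)\to[U]$ is an isomorphism outside $U^c$. So $X$ lifts birationally to an irreducible $Y\subset\mathbb P_{\mathbb R}(U)$. As $X$ has codimension $c+2k$ and $[U]$ has codimension $c+k$, the codimension of $Y$ is $k$.

If $Y$ spanned a smaller space, more than $c+k+1$ independent forms would have real ratios on $X$. More than $c+1$ of them would vanish at $p$, contradicting $\operatorname{codim}X_p=c$. So $Y$ is nondegenerate.

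Restriction to $U$ maps $I(X)$ to a space of quadratic forms vanishing on $Y$, with kernel $I([U])$. By (4.1) the image has dimension
$$\binom{c+1}2+kc+k(k+1)-\binom{c+k+1}2=\binom{k+1}2.$$
By Castelnuovo's bound, a nondegenerate irreducible variety of codimension $k$ lies on at most this many independent quadrics, with equality only for minimal degree (see Zak [1999]). Thus $Y$ has minimal degree, and all its quadrics are Hermitian on $U^c$. By Proposition 1.2 the set $[Y]$ is exact, hence algebraic, so it equals $X$. ∎

**Proposition 4.4** *If an irreducible exact set $X$ is flat over $U_0$, then $X=[Y]$ for a real variety of minimal degree $Y\subset\mathbb P_{\mathbb R}(U)$, with $U^c\subset U_0\subset U$ and $\mathbb P_{\mathbb R}(U_0)\subset Y$.*

*Proof.* Assume that $X$ spans $V$, and put $s=\dim V/\mathbb CU_0$. Any two retractions are connected by a chain in which one point of the kernel basis is exchanged at a time.

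Suppose that $\rho'$ arises from $\rho$ by bringing in the point $x'$. The image of $\rho-\rho'$ is spanned by $\rho(x')$, which lies in the cone $[U_0]$. As $a(U_0)\ge2$, some nonzero $\ell\in\mathcal R(U_0)$ vanishes there, and then $\ell\rho=\ell\rho'$. Since $X$ is irreducible, it follows that $\mathcal R=\sum_\rho\rho^*\mathcal R(U_0)$ has real ratios on $X$.

The members of $\mathcal R$ vanishing at $s$ general points form a space of dimension at least $a(U_0)$. So $\dim\mathcal R\ge a(U_0)+s$. Write $\mathcal R=\mathcal R(U)$. Then $U\supset U_0$, and
$$\dim_{\mathbb C} U^c=n-\dim\mathcal R\le\dim_{\mathbb C} U_0^c .$$
Hence $U^c=U_0^c$ and $a(U)=a(U_0)+s$.

The projection of $X$ from $s$ general points is $[U_0]$, so $k\le s$. A general projection of a Hermitian quadric is a complex projective space, while a general projection of a linear set with $a\ge2$ lowers $a$ by one. By Lemma 2.4, the round set $X_p$ is therefore linear, with $c+1+k=a(U_0)+s$.

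Lemma 4.3 now gives $Y$. It contains $\mathbb P_{\mathbb R}(U_0)$, since points outside $U^c$ lift uniquely. ∎

## 5 Irreducible exact sets and the proof of Theorem 0.2

**Theorem 5.1** *Every irreducible exact set is basic.*

Let $X$ be irreducible and exact, spanning $V$, with $k$ and $c$ as in (4.1). If $k=0$ we are done by Lemma 2.4, so assume $k\ge1$.

Let $Z\subset\mathbb P(V)\times\mathbb P(\bar V)$ be the complexification of $X$. Its first projection $S$ is the complex Zariski closure of $X$. Let $e$ be the complex codimension of $S$. We write $Z_p$ and $S_p$ for the corresponding varieties of $X_p$.

We use the Del Pezzo-Bertini theorem that a variety of minimal degree is a linear space, a quadric, a rational normal scroll, or a cone over the Veronese surface. We also use the fact that the minors of a 1-generic $2\times j$ matrix of linear forms define a scroll of codimension $j-1$. For both, see Eisenbud-Harris [1987].

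**Lemma 5.2** *If $e\le k$, then projection from $e$ general points is birational on $S$, and $S$ has minimal degree.*

*Proof.* By Lemma 2.2, $Z$ is a component of the zero set of the bilinear forms $I(X)\otimes\mathbb C$. So the general fiber of $Z\to S$ is a linear space.

Apply this to $X_p$, with $p$ of length $e$. Then $Z$ is birational to $Z_p$, so $\mathbb C(S_p)$ is algebraically closed in $\mathbb C(Z)$. The generically finite map from $S$ to the projective space $S_p$ is thus birational. Its degree is $\deg S-e$. ∎

An element of rank two of $I(X)\otimes\mathbb C$ can be written $F=u_1\bar v_2-u_2\bar v_1$ with $u_i,v_i\in V^*$. It determines, up to a scalar, the rational section
$$g=\bar v_1/u_1=\bar v_2/u_2$$
of $\mathcal O_Z(-1,1)$, which we call its *phase*. Let $\mathcal A_g$ be the space of $u\in V^*$ such that $gu$ is the restriction of an antilinear form. We make two observations.

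- If $\mathcal A_g$ has an $r$-dimensional subspace, $r\ge1$, vanishing on each tuple in an open subset of $X^j$, then $\dim\mathcal A_g\ge j+r$.
- If $F$ is Hermitian, then $F=\operatorname{Im}(u_1\bar u_2)$, and we may take $g=\bar u_1/u_1$. The map $u\mapsto\overline{gu}$ is then an antilinear involution of $\mathcal A_g$, whose fixed forms have real ratios. So Lemma 4.3 applies if $X_p$ is linear and $\dim\mathcal A_g\ge c+k+1$.

**Lemma 5.3** *Up to scalars, only countably many phases come from forms for which both $\{u_1=u_2=0\}$ and $\{v_1=v_2=0\}$ meet $S$ in codimension at least two.*

*Proof.* On the normalization of $Z$, every zero or pole of such a phase is a divisor whose image has codimension at least two in $S$ or in $\bar S$. There are finitely many such prime divisors, and a phase is determined up to a scalar by its divisor. ∎

In particular, the phase is constant in a connected continuous family of such forms. The hypothesis is automatic when $S=\mathbb P(V)$.

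Below we find, for general tuples $p$, forms $F_p\in I(X_p)\otimes\mathbb C$ of rank two. By semialgebraic choice, we may take them to depend analytically on $p$ in a product of small connected open sets.

*Proof of Theorem 5.1 for $c\ge2$.* For general $p$ of length $k$, the set $X_p$ is linear with $a=c+1\ge3$. All rank two forms in $I(X_p)$ have the same phase.

If $p$ and $p'$ differ in one point, then $I(X_p)\cap I(X_{p'})$ contains a rank two form. Indeed, projection from all $k+1$ points gives a linear set with $a\ge2$. So the phase $g$ is independent of $p$, and $\dim\mathcal A_g\ge k+c+1$. Thus $X$ is of type (2). ∎

*Proof for $c=1$.* Write $\dim X=2m+1$, so that $n=m+k+2$ and $e\le k$. For $p$ of length $k$, the set $X_p$ is a Hermitian quadric $F_p=0$. By Lemma 2.2, $F_p$ vanishes on a real subspace of codimension 3. Its positive and negative indices are therefore both 1, and $F_p=\operatorname{Im}(u_1\bar u_2)$.

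Suppose $e<k$. Then $S_q$ is a projective space for $q$ of length $k-1$. Lemma 5.3, applied to $X_q$, shows that the phase of $F_p$ does not change when one point of $p$ moves. So it is constant, $\dim\mathcal A_g\ge k+2$, and $X$ is of type (2).

Suppose $e=k$. Then $X$ is a real hypersurface in $S$, so any two rational functions on $S$ that are real on $X$ are algebraically dependent. The function $t_p=u_1/u_2$ is real on $X$. By Lemma 5.2, $\mathbb C(t_p)$ is algebraically closed in $\mathbb C(S)$. Thus all the $t_p$ are Möbius transforms of one of them, say $t$.

It follows that $\{u\in V^*:tu\in V^*\}$ has a nonzero member vanishing at $k$ general points, so its dimension is at least $k+1$. The columns $(u,tu)$ form a 1-generic matrix whose minors vanish on $S$. So $S$ is a scroll with ruling $t$, and $X\subset\Theta$. Both sets are irreducible of dimension $2m+1$, so $X$ is of type (3). ∎

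*Proof for $c=0$.* Write $\dim X=2m$, so that $n=m+k+1$ and $\dim I(X)=k(k+1)$. If $k=1$, then $X$ is of type (1). Let $k\ge2$. A Hermitian form vanishing on an open subset of $S$ is zero, by polarization. So $\dim_{\mathbb C}S>m$, that is, $e\le k-1$.

Let $q$ be a general tuple of length $k-2$, let $x$ be a general point, and put $p=(q,x)$. The space $I(X_p)$ has dimension 2. It vanishes on the tangent space $T$ to $X_q$ at $x$, which has real codimension 4. The complex span $\mathbb CT$ is the tangent space to $S_q$.

*Case 1: $e\le k-2$.* Now $S_q$ is a projective space, so $a(T)=4$ and $I(X_p)\subset\Lambda^2\mathbb R^4$. Every line in $\mathbb P(\Lambda^2\mathbb C^4)$ meets the Plücker quadric, so there is $F_p\in I(X_p)\otimes\mathbb C$ of rank two. As before, Lemma 5.3 makes its phase $g$ constant, and $\dim\mathcal A_g\ge k+1$. If some $F_p$ is a multiple of a Hermitian form, then $X$ is of type (2).

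Otherwise the real and imaginary parts of $F_p$ span $I(X_p)$. Let $u$ be a basis of $\mathcal A_g$, put $\bar v=gu$, and let $\Gamma\supset X$ be the corresponding set (5). The span of the equations of $\Gamma$ contains $I(X_p)$ for $p$ in an open set, and hence for general $p$.

Take general points $x_1,\dots,x_k,y$ of $X$. Projection from the $x_i$ is a local diffeomorphism at $y$ onto $\mathbb{CP}^m$, so $V=\hat T_y\oplus\bigoplus\mathbb Cx_i$. Let $p_i$ be the tuple obtained by omitting $x_i$. By Lemma 2.2, the differentials of $I(X_{p_i})$ at $y$ cut out $\hat T_y\oplus\bigoplus_{j\ne i}\mathbb Cx_j$. These spaces intersect in $\hat T_y$. So $\Gamma=X$ near $y$, and $X$ is a component of $\Gamma$.

*Case 2: $e=k-1$.* By Lemma 5.2, $S$ has minimal degree $k$, and $S_q$ is a quadric. The set $X$ has real codimension 2 in $S$. Here $\mathbb CT$ is a hyperplane and $a(T)=2$. Hence some nonzero $F_p\in I(X_p)$ vanishes on $\mathbb CT$, and it has rank two. If its phase is constant on an open set, then $X$ is of type (2).

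Otherwise Lemma 5.3 gives, for all $q$ in some open set, a form $\operatorname{Im}(u_1\bar u_2)\in I(X_q)$ with $\{u_1=u_2=0\}\subset S_q$. Thus:
$$S_q\text{ has rank at most 4, and one of its rulings maps $X$ into a circle.}\tag{5.1}$$

Suppose first that $S$ is a scroll whose ruling maps $X$ into a circle. By (5.1), this covers $k=2$. Then $X\subset\Theta$, with $\delta=k$. The restrictions of Hermitian forms to $\Theta$ are all the Hermitian matrices of binary forms of degrees $\alpha_i+\alpha_j$. They form a space of dimension $n^2-k^2$, so $I(X)/I(\Theta)$ has dimension $k$.

For $t$ in an interval, $X$ meets $\mathbb P(E_t)$ in a real hypersurface, so the members of $I(X)$ are proportional on $E_t$. After removal of common factors, $I(X)/I(\Theta)$ therefore consists of the multiples of one matrix $h$ by all real binary forms of some degree. That degree must be $k-1$, and $X$ is of type (4).

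In the remaining cases $k\ge3$. Define a linear system $M$ on $S$ as follows.

- If $S$ is a Veronese cone, let $M$ be the net of lines of the plane. The rulings of $S_q$ are the pencils of lines through the two points of $q$.
- If $S$ is a scroll with hyperplane class $H$ and fiber $E$, let $M=H^0(H-E)$, the $k$-dimensional space of columns of its matrix. The equation of $S_q$ is the determinant of the two columns vanishing on $q$. Its rulings are the ruling of $S$ and the pencil in $M$ through $q$.

In either case (5.1) shows that the pencil in $M$ through $\dim M-2$ points of $X$ maps $X$ into a circle, for a Zariski dense set of such tuples. Reality of cross-ratios is an algebraic condition, so this holds for general tuples.

Choose a basis $m_i$ of $M$ dual to $\dim M$ general points of $X$. Each $m_i/m_1$ maps $X$ into a circle through $0$ and $\infty$. After rescaling, all these ratios are real. Thus the image $\Sigma$ of $S$ under $M$ is defined over $\mathbb R$, and $X$ maps into $\Sigma(\mathbb R)$.

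As $X$ has codimension 2 in $S$, we have $\dim_{\mathbb C}\Sigma\le2$. If $\Sigma$ were a curve, $S$ would be a cone over a rational normal curve whose ruling maps $X$ into a circle, a case already treated. So $\Sigma$ is a surface, and $X$ is the closure of the preimage of the general points of $\Sigma(\mathbb R)$. There are three possibilities.

If $S$ is a Veronese cone, then $X$ is a cone over the real Veronese surface. It is of type (2), since that class is closed under cones.

If the positive $\alpha_i$ of the scroll are $1,1,1$, then $X$ is a cone over $\mathbb{CP}^1\times\mathbb{RP}^2$.

Otherwise exactly two $\alpha_i$ are positive. Then $S$ is a cone over a surface scroll, which $M$ maps birationally onto the surface $\Sigma$ of minimal degree $k-2$. The ruling becomes a pencil of lines on $\Sigma$. This pencil is not invariant under conjugation, for then the ruling would map $X$ into a circle. So $\Sigma$ has two pencils of lines, and it is a smooth quadric or a plane.

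If $\Sigma$ is a quadric, conjugation exchanges its rulings and $H=\mathcal O(2,1)$. So $X$ is a cone over the sphere in (6).

If $\Sigma$ is a plane, $X$ is a cone over the image of $\mathbb{RP}^2$ under the conics through a nonreal point $o$. Let $U$ be the image of $\operatorname{Sym}^2\mathbb R^3$ in $\operatorname{Sym}^2\mathbb C^3/\mathbb Co^2$. Then $U^c$ is spanned by the real and imaginary parts of $o^2$. A real quadratic form vanishing at $o^2$ is invariant under $i$ on $U^c$. Taking for $Y$ the Veronese surface, we see that $X$ is of type (2). ∎

*Conclusion of the proof of Theorem 0.2.* It remains to prove $(a)\Rightarrow(c)$, which we do by induction on the number of components. For one component this is Theorem 5.1. Otherwise take the tree of Theorem 3.1. By Corollary 3.2, both sides of each edge are exact, so they satisfy (c) by induction.

If some edge has $a(U_0)\le1$, then $X$ arises from its two sides by (I). If there is no such edge, Proposition 4.2 gives a flat leaf. By Proposition 4.4 and Corollary 3.2, $X$ arises from the union of the other components by (II). ∎
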